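\documentclass[12pt]{amsart}
\usepackage{amssymb,hyperref}
\usepackage[margin=2.2cm,a4paper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\pw}{\mathrm{pw}}
\newcommand{\un}{\mathrm{un}}
\newcommand{\spl}{\mathrm{sp}}
\newcommand{\ua}{\underline{a}}
\newcommand{\uI}{\underline{I}}

\begin{document}

\title[The exact cost of Egorov's theorem]{The exact computational cost of Egorov's theorem and its higher analogues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An almost sure statement has two metastable readings: a pointwise one, where the witness may depend on the sample point, and a uniform one, where it may not. For convergence statements, Avigad, Dean and Rute converted the first into the second by bar recursion and asked whether the resulting complexity bounds can be improved. We determine the cost of this conversion for all arithmetical statements. Measuring rates by ordinals, we show that for $m$ quantifier pairs $\exists\forall$ the optimal conversion is a tower of exactly $m$ exponentials, up to a constant factor at the top. This holds at every finite and every countably infinite ordinal. The upper bounds are valid for finitely additive probabilities, and the lower bounds already hold for $\sigma$-additive ones. Consequently, a pointwise rate in the fragment $T_n$ of G\"odel's $T$ yields a uniform rate in $T_{n+m}$, and in general none in $T_{n+m-1}$. In particular, no term of $T$ realizes the metastable Egorov or dominated convergence theorem, the complexity bound of Avigad, Dean and Rute is optimal at every level, and dependent choice cannot be removed from the treatment of their theorem in the systems of Neri, Oliva and Pischke. For learnable rates of convergence we obtain a closed formula, whose exponential growth is unavoidable.
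\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and background}

The continuity of a probability measure allows one to move quantifiers across a probability. The basic instance is Egorov's theorem, which turns almost sure convergence into almost uniform convergence. This paper determines what such exchanges cost computationally.

To illustrate the problem, let $(X_n)$ be a stochastic process and fix $\varepsilon>0$. Write $B([a;b])$ for the event that $|X_i-X_j|>\varepsilon$ for some $i,j\in[a;b]:=\{a,\dots,b\}$. Almost sure convergence need not have a computable rate, and one therefore asks for a rate of metastability (see \cite{Koh,Tao}). This can mean two things. A \emph{pointwise} rate is a functional $\Phi$ such that
\[
\PP\bigl(\forall a\leq\Phi(g)\ B([a;a+g(a)])\bigr)<\lambda\quad\text{for all }g:\NN\to\NN,
\]
whereas a \emph{uniform} rate satisfies
\[
\exists a\leq\Phi(g)\ \bigl(\PP(B([a;a+g(a)]))<\lambda\bigr)\quad\text{for all }g:\NN\to\NN.
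\]
A uniform rate is also a pointwise rate. The converse passage is the quantitative content of Egorov's theorem.

\subsection{Proof mining and Egorov's theorem}

Extending a result of Tao \cite{Tao}, Avigad, Dean and Rute \cite{ADR} showed that a pointwise rate with error $\lambda'$ can be converted into a uniform rate with any error $\lambda>\lambda'$, independently of the process and the space. Their construction uses bar recursion. By results of Howard \cite{How81}, it raises the level of a functional in G\"odel's $T$ by at most one \cite[Theorem 2.4]{ADR}. They ask whether this can be improved, and for a perspicuous description of the true rate of growth.

The question has become central to the logical foundations of proof mining in probability theory developed by Neri and Pischke \cite{NPi} and by Neri, Oliva and Pischke \cite{NOP}. The metatheorems of \cite{NOP} produce both kinds of bounds for general probabilistic statements, denoted there by $(+)_2$ and $(+)_3$, and they show that several uses of $\sigma$-additivity have no computational cost. The passage from $(+)_2$ to $(+)_3$ is left unsettled in two respects \cite[Section 5.4]{NOP}. For statements of the form $\exists a\forall b$, the proof uses dependent choice and so guarantees only a bar-recursive bound. For more quantifiers, no relationship is given.

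\subsection{The contributions of this paper}

We settle both points. A statement
\[
\exists a_1\forall b_1\dots\exists a_m\forall b_m\,\varphi_0(a_1,b_1,\dots,a_m,b_m,\varpi)
\]
about a sample point $\varpi$ gives rise to a monotone family of events, which we call an $m$-array. To a class $\CC$ of arrays we attach two ordinals $\pw_\lambda(\CC)$ and $\un_\lambda(\CC)$, which measure the best pointwise and the best uniform rate common to the class. A finite value $k$ corresponds to $k$ iterations of the counterfunction $g$, and the ordinals below $\varepsilon_0$ correspond to the rates definable in $T$. Write $2_0(\alpha):=\alpha$ and $2_{m+1}(\alpha):=2^{2_m(\alpha)}$, using ordinal exponentiation.

\begin{theorem}\label{thm:main}
Let $m\geq1$ and $0<\lambda'<\lambda<1$. There is a constant $C\in\NN$ such that the following hold for every countable ordinal $\alpha\geq1$, finite or infinite.
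\begin{enumerate}
\item Every class $\CC$ of $m$-arrays, over arbitrary probability content spaces, with $\pw_{\lambda'}(\CC)\leq\alpha$ satisfies $\un_\lambda(\CC)\leq2_m(\alpha\cdot C)$.
\item There is a class $\CC$ of $m$-arrays, over a single probability space, with $\pw_{\lambda'}(\CC)\leq\alpha\cdot C$ and $\un_\lambda(\CC)\geq2_m(\alpha)$.
\end{enumerate}
\end{theorem}

So each pair of quantifiers costs exactly one exponential. Both parts are effective, and this has the following consequences, where $T_1\subseteq T_2\subseteq\dots$ are the usual fragments of $T$.
\begin{itemize}
\item Pointwise rates in $T_n$ give uniform rates in $T_{n+m}$, but in general not in $T_{n+m-1}$. Hence no term of $T$ performs the conversion (Theorem \ref{thm:T}).
\item The bound in \cite[Theorem 2.4]{ADR} cannot be improved at any level (Theorem \ref{thm:ADR}).
\item The combinatorial lemma behind Egorov's theorem is unprovable in the system of \cite{NOP} without dependent choice, even with all its uniform boundedness principles (Corollary \ref{cor:DC}).
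\item For convergence statements, a learnable pointwise rate with $k$ iterations gives a learnable uniform rate with $2\lceil2/(\lambda-\lambda')\rceil^k$ iterations, and exponential growth in $k$ is necessary (Corollary \ref{cor:learn}).
\end{itemize}

\subsection{Related and future work}

For $m=1$ and infinite $\alpha$, part (1) of Theorem \ref{thm:main} is essentially the argument of \cite{ADR} with ordinals attached. The main new points are the lower bounds, the sharp bound for finite $\alpha$, and the exact height of the tower for $m\geq2$. The earlier lower bounds known to us are polynomial: see \cite[Section 2]{ADR} and the examples of Neri and Powell \cite{NPo}, who introduced the two learnable notions, following \cite{KS}. Model-theoretic and proof-theoretic explanations of the uniformity of the metastable dominated convergence theorem are given in \cite{DI,KNW}. Measuring metastability by the ordinal height of a tree follows Towsner \cite{Tow}, and our treatment of several quantifiers is a form of Kripke's notion of a sequence fulfilling a formula (see \cite{Put}).

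The proofs adapt several classical ideas. The upper bounds use a discrete form of Riesz's rising sun lemma and the end-homogeneous sets of Erd\H{o}s and Rado \cite{ER}. The first exponential of the lower bound comes from a random deletion process on a tree. The idea of placing independent bets with summable stakes comes from work on almost everywhere domination \cite{Kur,DS,KMS}. The further exponentials come from a probabilistic version of the stepping-up lemma of Erd\H{o}s and Hajnal \cite{EHR}; transfinite arguments of this kind are familiar from \cite{KeSo,LN}.

We do not optimize $C$, and the lower bound concerns the worst case among all classes of a given index. We leave open the best dependence on $\lambda$ and $\lambda'$, and the case of events of transfinite Borel rank.

\subsection{The outline of the paper}

Section \ref{sec:frame} introduces arrays, rates and indices. Sections \ref{sec:upper} and \ref{sec:lower} prove the two parts of Theorem \ref{thm:main}. Section \ref{sec:logic} derives the logical consequences, and Section \ref{sec:ex} applies the results to convergence theorems.

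\section{The formal framework}\label{sec:frame}

Throughout, $(\Omega,S,\PP)$ is a probability content space: $S$ is an algebra of subsets of $\Omega$, called events, and $\PP$ is a finitely additive probability on $S$. We write $\oplus$ for the natural sum of ordinals, and put $\omega_1:=\omega$ and $\omega_{n+1}:=\omega^{\omega_n}$. Recall that $2^{\omega\cdot\beta+n}=\omega^\beta\cdot2^n$. Claims that a construction is primitive recursive refer to ordinals below $\varepsilon_0$, in their standard notation.

\subsection{Arrays of events and their rates}

An \emph{interval} is a set $[a;b]\subseteq\NN$ with $a<b$. We write $I\prec J$ if $\max I\leq\min J$.

\begin{definition}
An \emph{$m$-array} is a family of events $B(I_1,\dots,I_m)$, indexed by the intervals $I_1\prec\dots\prec I_m$, which is increasing with respect to inclusion in each $I_l$. A $0$-array is a single event. An array \emph{on} $X\subseteq\NN$ is defined likewise, using only intervals with endpoints in $X$.
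\end{definition}

For $g:\NN\to\NN$ let $\tilde g(a):=a+g(a)+1$. A tuple $\ua=(a_1,\dots,a_m)$ is \emph{$g$-spaced} if $\tilde g(a_l)\leq a_{l+1}$ for all $l<m$. We then put
\[
B^g(\ua):=B([a_1;\tilde g(a_1)],\dots,[a_m;\tilde g(a_m)]).
\]

Arrays represent arbitrary arithmetical statements. Suppose that $\varphi=\exists a_1\forall b_1\dots\exists a_m\forall b_m\,\varphi_0$, where every instance of $\varphi_0$ defines an event. Let $B([a_1;b_1],\dots,[a_m;b_m])$ be the event
\[
\forall a_1'\leq a_1\,\exists b_1'\leq b_1\dots\forall a_m'\leq a_m\,\exists b_m'\leq b_m\ \neg\varphi_0(a_1',b_1',\dots,a_m',b_m',\varpi).
\]
Then $\varphi(\varpi)$ holds if and only if for every $g$ there is a $g$-spaced $\ua$ with $\varpi\notin B^g(\ua)$. This is the Herbrand normal form of $\varphi$, with the Herbrand functions merged into one by monotonicity. Applying the readings $(+)_2$ and $(+)_3$ of \cite{NOP} to it leads to the following notions.

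\begin{definition}
Let $m\geq1$, let $\CC$ be a class of $m$-arrays, and let $0<\lambda<1$. A functional $\Phi:\NN^\NN\to\NN$ is a \emph{pointwise $\lambda$-rate} for $\CC$ if
\[
\PP\Bigl(\bigcap\{B^g(\ua)\mid\ua\text{ is $g$-spaced and }a_m\leq\Phi(g)\}\Bigr)<\lambda
\]
for all $B\in\CC$ and all $g$. It is a \emph{uniform $\lambda$-rate} if for all $B\in\CC$ and all $g$ there is a $g$-spaced $\ua$ with $a_m\leq\Phi(g)$ and $\PP(B^g(\ua))<\lambda$.
\end{definition}

Different members of $\CC$ may live on different spaces. For $m=1$ these are the rates of the introduction, up to replacing $g$ by $g+1$.

\subsection{Counters and indices}

A \emph{chain} is a sequence $s=(t_0,\dots,t_k)$ with $0=t_0<\dots<t_k$. Its \emph{blocks} are the $k$ intervals $[t_i;t_{i+1}]$. A \emph{subchain} is a subsequence that contains $0$. For $k\geq1$, we write $s^-$ for $s$ without its last entry. Given an $m$-array $B$, put
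\[
B[s]:=\bigcap\{B(I_1,\dots,I_m)\mid I_1\prec\dots\prec I_m\text{ are blocks of }s\},
\]
which is $\Omega$ if $k<m$. The chain $s$ is \emph{pointwise $\lambda$-bad} for $B$ if $\PP(B[s])\geq\lambda$. It is \emph{uniformly $\lambda$-bad} if each of the events in this intersection has probability at least $\lambda$. By monotonicity, both properties pass to subchains.

\begin{definition}
A \emph{counter} is a map $\rho$ from chains to countable ordinals. It \emph{accepts} a chain $s$ if it strictly decreases along the initial segments of $s$, and \emph{rejects} $s$ otherwise. It is a \emph{pointwise $\lambda$-counter} for $\CC$ if it accepts every chain that is pointwise $\lambda$-bad for some $B\in\CC$. The \emph{pointwise index} $\pw_\lambda(\CC)$ is the least ordinal that bounds all values of some such counter, or $\infty$ if there is no such counter. \emph{Uniform $\lambda$-counters} and the \emph{uniform index} $\un_\lambda(\CC)$ are defined in the same way.
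\end{definition}

Thus an index is the height of the tree of bad chains. To relate it to rates, we use the standard ordinal analysis of $T$. We index the fragments as in \cite{ADR}: $T_1$ consists of Kleene's primitive recursive functionals, and $T_n$ allows recursors of type level less than $n$.

Call $\Phi:\NN^\NN\to\NN$ \emph{$\beta$-iterative} if it is computed by a machine of the following kind. Its states $q$ are numbers, and primitive recursive functions determine
\begin{itemize}
\item whether $q$ is final;
\item a number $\nu(q)$, which is the output if $q$ is final, and otherwise the argument at which the input $g$ is queried;
\item the next state, from $q$ and $g(\nu(q))$;
\item an ordinal $|q|\leq\beta$, which strictly decreases in every transition.
\end{itemize}
Numerical parameters may enter through the initial state. The Hardy functions are given by $H_0(x):=x$ and $H_\xi(x):=H_{\xi[x]}(x+1)$ for $\xi>0$, using the standard fundamental sequences and $(\xi+1)[x]:=\xi$.

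\begin{fact}[see \cite{Tait,Par,Avi,FW}]\label{fact}
Let $n\geq1$. A functional $\Phi:\NN^\NN\to\NN$, possibly with numerical parameters, is definable in $T_n$ if and only if it is $\beta$-iterative for some $\beta<\omega_{n+1}$. Every function $\NN\to\NN$ definable in $T_n$ is eventually dominated by $H_{\omega_{n+1}}$.
\end{fact}

\begin{lemma}\label{lem:rates}
The following hold for the pointwise notions, and also for the uniform ones.
\begin{enumerate}
\item $\CC$ has a $\lambda$-rate if and only if it has a $\lambda$-counter.
\item The index is at most $k\in\NN$ if and only if no bad chain has more than $k$ blocks. In that case $\Phi(g):=\tilde g^{(k)}(0)$ is a $\lambda$-rate.
\item $\CC$ has a $\lambda$-rate definable in $T_n$ if and only if it has a primitive recursive $\lambda$-counter bounded by an ordinal below $\omega_{n+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given a counter and $g$, put $t_0:=0$ and $t_{i+1}:=\tilde g(t_i)$, and let $k$ be least such that $(t_0,\dots,t_k)$ is rejected. This chain is not bad for any member of $\CC$. Each increasing $m$-tuple of its blocks comes from a $g$-spaced tuple with $a_m\leq t_{k-1}$, so $\Phi(g):=t_{k-1}$ is a rate. This proves the backward directions of (1) and (3), the latter by Fact \ref{fact}. It also proves the last claim of (2), whose first claim is immediate.

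Now let $\Phi$ be a rate. For a chain $s=(t_0,\dots,t_k)$ with $k\geq1$, define $g_s$ on $\{0,\dots,t_{k-1}\}$ by $\tilde g_s(a):=t_{i+1}$, where $i$ is least with $t_i\geq a$. These functions are compatible under extension of $s$. If $g$ extends $g_s$ and $\ua$ is $g$-spaced with $a_m\leq t_{k-1}$, then the intervals $[a_l;\tilde g(a_l)]$ contain $m$ distinct blocks of $s$. Hence
\begin{equation}\label{eq:rate}
\text{if $s$ is bad and $g$ extends $g_s$, then }\Phi(g)>t_{k-1}.
\end{equation}
So the tree of bad chains has no infinite branch. Its rank function, extended by $0$, is a counter, which proves (1).

For (3), let $\Phi$ be $\beta$-iterative with $\beta<\omega_{n+1}$. We attach a state $q_s$ to every chain, starting with the initial state for $(0)$. Let $s$ have $k\geq1$ blocks and put $q:=q_{s^-}$. If $q$ is not final and $\nu(q)\leq t_{k-1}$, let $q_s$ be the next state for the answer $g_s(\nu(q))$. Otherwise let $q_s:=q$. For a chain $s$ with $k\geq0$ blocks, put
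\[
\rho(s):=\omega\cdot|q_s|+\max\{0,\nu(q_s)+1-k\}.
\]
Suppose $s$ is bad and $k\geq1$. If a transition was made, then $\rho(s)<\rho(s^-)$. If not, then $\nu(q)>t_{k-1}\geq k-1$; for final $q$ this follows from \eqref{eq:rate}. So the finite part of $\rho$ drops by one. Finally, $\rho$ is bounded by $\omega\cdot(\beta+1)<\omega_{n+1}$.
\end{proof}

\section{From pointwise to uniform rates}\label{sec:upper}

We prove the upper bound by showing that every sufficiently long uniformly bad chain has a long subchain which is pointwise bad.

\subsection{One pair of quantifiers and finite index}

In this case the subchain can be chosen at random from a fixed list.

\begin{lemma}\label{lem:sun}
Let $b\geq2$ and $k\geq0$ be integers. Let $X$ be a chain with $N:=2b^k$ blocks which is uniformly $\lambda$-bad for a $1$-array $B$ on $X$. Then $X$ has a subchain $s$ with $k+1$ blocks such that $\PP(B[s])\geq\lambda-2/b$.
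\end{lemma}

\begin{proof}
Write $X=(x_0,\dots,x_N)$ and $A_n:=B([x_n;x_{n+1}])$. For $t<b^k$ consider
\[
s_t:=(0,x_{t+1},x_{t+b},x_{t+b^2},\dots,x_{t+b^k}).
\]
Fix $\varpi$ and let $R:=\{n<N\mid\varpi\in A_n\}$. Call $t<b^k$ \emph{sparse} if $\varpi\in A_t\setminus B[s_t]$. Then $t\in R$, and $R$ misses $[t+b^{j-1},t+b^j)$ for some $1\leq j\leq k$. So at most a fraction $1/b$ of the window $[t,t+b^j)$ belongs to $R$.

Take such a window for the least sparse $t$, then one for the least sparse $t$ not yet covered, and so on. These windows are disjoint subsets of $[0,N)$ which cover all sparse points. Hence there are at most $N/b$ sparse points. As this holds for every $\varpi$, finite additivity gives
\[
\sum_{t<b^k}\PP(A_t\setminus B[s_t])\leq N/b=b^k\cdot2/b.
\]
So $\PP(B[s_t])\geq\PP(A_t)-2/b\geq\lambda-2/b$ for some $t$.
\end{proof}

\subsection{Removing one pair of quantifiers}

The general case rests on a stabilization lemma for monotone functions.

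\begin{lemma}\label{lem:stab}
Let $\rho$ be a counter with $\rho((0))=\omega\cdot\beta_0+n_0$, and let $c_0,c_1,\dots\in\NN$. There is a counter $\sigma$, primitive recursive in these data and bounded by
\[
\omega^{\beta_0}\cdot\prod_{j=0}^{n_0}(c_j+2),
\]
with the following property. Let $X$ be a chain rejected by $\sigma$. Suppose that for every $i$ and every subchain $s$ of $X$ with $i$ blocks we are given a nondecreasing function
\[
f_s:\{x\in X\mid x>\max s\}\to\{0,\dots,c_i\}.
\]
Then $X$ has a subchain $(y_0,\dots,y_r)$, rejected by $\rho$, such that $f_{(y_0,\dots,y_i)}$ is constant on $\{y_{i+1},\dots,y_r\}$ for every $i<r$.
\end{lemma}

\begin{proof}
For a chain $s$ with $i$ blocks and $\rho(s)=\omega\cdot\beta+n$, put $V(s):=\omega^\beta\cdot\prod_{j=i+1}^{i+n}(c_j+2)$. If $\rho(s^\frown x)<\rho(s)$, then either $\beta$ decreases, or $\beta$ stays the same and $n$ decreases. In both cases
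\begin{equation}\label{eq:V}
V(s^\frown x)\cdot(c_{i+1}+1)<V(s).
\end{equation}

A \emph{position} consists of a chain $(y_0,\dots,y_r)$ accepted by $\rho$ and numbers $e_0,\dots,e_r$ with $e_r=c_r+1$. Writing $s_i:=(y_0,\dots,y_i)$, its \emph{value} is $\bigoplus_{i\leq r}V(s_i)\cdot e_i$. A \emph{move reading} $x>y_r$ chooses $i\leq r$ and $e<e_i$, and passes to the chain $s_i{}^\frown x$ with the numbers
\[
e_0,\dots,e_{i-1},\ e,\ c_{i+1}+1.
\]
The move is allowed only if $\rho$ accepts $s_i{}^\frown x$. By \eqref{eq:V}, every move lowers the value.

A \emph{play} on $X=(x_0,\dots,x_N)$ starts from the position with chain $(0)$ and reads $x_1,\dots,x_N$ in order. There are finitely many plays on $X$. Let $\sigma(X)$ be the largest final value of such a play, or $0$ if there is none. Then $\sigma$ is bounded by $V((0))\cdot(c_0+1)$, and it accepts every chain that has a play.

Now let $X$ and the $f_s$ be as in the statement. We try to play on $X$ so that, for all $i<r$, the function $f_{s_i}$ has the constant value $c_i-e_i$ on $\{y_{i+1},\dots,y_r\}$. On reading $x$, choose the least $i<r$ with $f_{s_i}(x)\neq c_i-e_i$, or $i:=r$ if there is none. Put $e:=c_i-f_{s_i}(x)$. Then $e<e_i$, by monotonicity if $i<r$ and trivially if $i=r$, and the invariant is preserved. Since $\sigma$ rejects $X$, one of these moves is not allowed. The chain produced by the first such move is rejected by $\rho$ and has the required constancy property.
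\end{proof}

\begin{proposition}\label{pro:upper}
Let $m\geq0$, let $0<\varepsilon<1$ be rational, and let $\rho$ be a counter. There is a counter $\rho_m$, primitive recursive in $\rho$, with the following property. If $X$ is rejected by $\rho_m$ and uniformly $\lambda$-bad for an $m$-array $B$ on $X$, then $X$ has a subchain $s$ which is rejected by $\rho$ and satisfies $\PP(B[s])\geq\lambda-\varepsilon$. Moreover:
\begin{enumerate}
\item If $\rho$ is bounded by an ordinal below a limit ordinal $\theta$, then $\rho_m$ can be taken to be bounded by an ordinal below $2_m(\theta)$.
\item If $\rho$ is bounded by an integer $k\geq1$, then $\rho_m$ can be taken to be bounded by $2_m(Ck)$, where $C$ depends only on $m$ and $\varepsilon$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $m$. For $m=0$, take $\rho_0:=\rho$ and $s:=X$. Let $m\geq1$, and let $\rho_{m-1}$ be given by the induction hypothesis for $\varepsilon/2$. Define
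\[
\rho'((0)):=\rho_{m-1}((0))+1,\qquad\rho'(Y):=\rho_{m-1}(Y^-)\quad\text{for }Y\neq(0).
\]
If $\rho'$ rejects $Y$, then $\rho_{m-1}$ rejects $Y^-$. Put
\[
\varepsilon_i:=\frac{\varepsilon}{2(i+1)(i+2)},\qquad c_i:=\lceil(i+1)^{2m-2}/\varepsilon_i\rceil,
\]
and let $\rho_m$ be the counter that Lemma \ref{lem:stab} provides for $\rho'$ and $(c_i)$.

Let $X$ and $B$ be as in the statement. For a subchain $s=(y_0,\dots,y_i)$ of $X$ define
\[
f_s(x):=\Bigl\lfloor\varepsilon_i^{-1}\sum_{\uI}\PP\bigl(B(\uI,[y_i;x])\bigr)\Bigr\rfloor,
\]
where $\uI$ ranges over the tuples $I_1\prec\dots\prec I_{m-1}$ of intervals with endpoints in $s$. There are at most $(i+1)^{2m-2}$ such tuples, so Lemma \ref{lem:stab} applies and gives a subchain $Y=(y_0,\dots,y_r)$. Let
\[
E:=\bigcup_{i<r}\ \bigcup_{\uI}\ B(\uI,[y_i;y_r])\setminus B(\uI,[y_i;y_{i+1}]),
\]
where for each $i$ the tuple $\uI$ has its endpoints in $\{y_0,\dots,y_i\}$. Since $f_{(y_0,\dots,y_i)}$ takes the same value at $y_{i+1}$ and $y_r$, we have $\PP(E)\leq\sum_i\varepsilon_i\leq\varepsilon/2$.

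Now $B'(\uI):=B(\uI,[y_{r-1};y_r])$ is an $(m-1)$-array on $Y^-$. The chain $Y^-$ is uniformly $\lambda$-bad for $B'$ and is rejected by $\rho_{m-1}$. So it has a subchain $s$, rejected by $\rho$, with $\PP(B'[s])\geq\lambda-\varepsilon/2$. If $\uI,[y_i;y_j]$ is an increasing $m$-tuple of blocks of $s$, then
\[
B'[s]\subseteq B'(\uI)\subseteq B(\uI,[y_i;y_r])\subseteq B(\uI,[y_i;y_{i+1}])\cup E\subseteq B(\uI,[y_i;y_j])\cup E.
\]
Hence $B'[s]\setminus E\subseteq B[s]$, and so $\PP(B[s])\geq\lambda-\varepsilon$.

For (1), note that $2_{m-1}(\theta)$ is a limit ordinal, so $\rho'((0))=\omega\cdot\beta_0+n_0<2_{m-1}(\theta)$. Then $\rho_m$ is bounded by an ordinal below $\omega^{\beta_0+1}=2^{\omega\cdot\beta_0+\omega}\leq2_m(\theta)$.

For (2) with $m=1$, we use Lemma \ref{lem:sun} with $b:=\lceil2/\varepsilon\rceil$ instead. As $\rho$ rejects every chain with $k+1$ blocks, we may let $\rho_1(X)$ be $2b^k$ minus the number of blocks of $X$, truncated at $0$. For $m\geq2$, let $\rho_{m-1}$ be bounded by $K:=2_{m-1}(C'k)$. Since $c_j$ grows polynomially in $j$, the counter $\rho_m$ is bounded by $\prod_{j\leq K+1}(c_j+2)\leq2^{C''K^2}$, where $C''$ depends only on $m$ and $\varepsilon$. As $m-1\geq1$, we have $C''K^2\leq2_{m-1}(Ck)$ for a suitable $C$.
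\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Let $\rho$ be a pointwise $\lambda'$-counter for $\CC$ bounded by $\alpha$, and choose a rational $0<\varepsilon\leq\lambda-\lambda'$. If $\rho_m$ rejected a uniformly $\lambda$-bad chain, then by Proposition \ref{pro:upper} the counter $\rho$ would reject a pointwise $\lambda'$-bad chain. So $\rho_m$ is a uniform $\lambda$-counter. For finite $\alpha$ use item (2) of the proposition. For infinite $\alpha$ use item (1) with $\theta:=\alpha+\omega\leq\alpha\cdot2$.
\end{proof}

\section{The optimality of the conversion}\label{sec:lower}

For the lower bound we first construct families of events indexed by ordinals. Every event will be likely, and yet only short descending sequences will meet all their requirements simultaneously. Afterwards we turn these families into arrays.

\subsection{Tests}

Let $Y$ be a countable ordinal. A \emph{descent} in $Y$ is a sequence $y_0>\dots>y_k$, and its \emph{blocks} are the closed ordinal intervals $[y_{i+1},y_i]$.

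\begin{definition}
An \emph{$m$-test on $Y$ with error $\eta$} is a family of events $A(F)$ in a probability space, indexed by the $m$-element sets $F\subseteq Y$, with $\PP(A(F))\geq1-\eta$ for all $F$.

For a descent $y$, let $A[y]$ be the following event: for any $m$ distinct blocks of $y$, one can choose $m$ distinct points, one from each of these blocks, such that $A(F)$ occurs for the set $F$ of chosen points.

Given an integer $W\geq1$, the descent $y$ \emph{passes} if $\PP(A[y])\geq2^{-W}$. A \emph{$W$-counter} for the test is an ordinal-valued map on descents which strictly decreases along the initial segments of every passing descent.
\end{definition}

Initial segments of passing descents pass. We will repeatedly use the following consequence of $1-w\leq e^{-w}$:
\begin{equation}\label{eq:weight}
\begin{gathered}
\text{if $y$ passes and $A[y]$ implies independent events}\\
\text{of probabilities $1-w_1,\dots,1-w_r$, then }w_1+\dots+w_r\leq W.
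\end{gathered}
\end{equation}

We identify the ordinal $2^Y$ with the set of finite subsets of $Y$. For $\xi\neq\zeta$, let $\Delta(\xi,\zeta)$ be the largest element of their symmetric difference. The order is given by $\xi>\zeta$ if and only if $\Delta(\xi,\zeta)\in\xi$. The \emph{splitting node} $\spl(\xi,\zeta)$ is the pair consisting of $\Delta(\xi,\zeta)$ and the common part of $\xi$ and $\zeta$ above it.

\begin{lemma}\label{lem:Delta}
Let $\xi_0>\dots>\xi_k$ be a descent in $2^Y$ and put $d_i:=\Delta(\xi_i,\xi_{i+1})$.
\begin{enumerate}
\item We have $d_i\neq d_{i+1}$, and $\Delta(\xi_i,\xi_j)=\max\{d_i,\dots,d_{j-1}\}$ for $i<j$. In particular, $\Delta$ is monotone with respect to inclusion of intervals.
\item The nodes $\spl(\xi_i,\xi_{i+1})$ are pairwise distinct.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $d_i\notin\xi_{i+1}$ and $d_{i+1}\in\xi_{i+1}$, so $d_i\neq d_{i+1}$. Hence $\Delta(\xi_i,\xi_{i+2})=\max\{d_i,d_{i+1}\}$, and (1) follows by induction. Suppose that $i<j$ give the same splitting node. Then $\xi_{i+1}$ and $\xi_j$ agree above $d_i=d_j$, and this point lies in $\xi_j$ but not in $\xi_{i+1}$. So $\xi_j>\xi_{i+1}$, a contradiction.
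\end{proof}

\subsection{The first exponential}

For finite $\alpha$, the next test deletes each node of a binary tree of depth $\alpha$ with probability about $1/\alpha$. Each single leaf is then likely to survive, while each block of a descent depends on the survival of a new node. For infinite $\alpha$ the deletion probabilities must be summable over the levels, and the counting needs more care.

\begin{lemma}\label{lem:base}
Let $\alpha=\omega^\gamma\cdot j$ be countable, where $j\geq1$, and let $0<\eta<1$ be rational. There is a $1$-test on $2^\alpha$ with error $\eta$ which, for every $W$, has a $W$-counter bounded by $\alpha\cdot\lceil2W/\eta\rceil$.
\end{lemma}

\begin{proof}
Call the ordinals $1\leq\delta\leq\alpha$ \emph{levels}, and call $\omega^\gamma\cdot1,\dots,\omega^\gamma\cdot j$ the \emph{top levels}. Give each top level the weight $w(\delta):=\eta/(2j)$. Give every other level the weight $w(\delta):=\eta2^{-\#\delta-2}$, where $\#$ is an injection of the levels into $\NN$. The weights sum to at most $\eta$.

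The \emph{$\delta$-cell} of $\xi\in2^\alpha$ is the set of all $\zeta$ that agree with $\xi$ on $[\delta,\alpha)$. Delete the countably many cells independently, each $\delta$-cell with probability $w(\delta)$. Let $A(\{\xi\})$ be the event that no cell containing $\xi$ is deleted. This is a test with error $\eta$.

Let $\xi_0>\dots>\xi_k$ be a descent, with $d_i$ as in Lemma \ref{lem:Delta}. If $d_i<\delta$, then the $i$-th block lies in a single $\delta$-cell, and this cell survives on the event $A[\xi_0,\dots,\xi_k]$. We will charge each block to such a cell, without using any cell twice.

Write a level as $\delta=\delta^-+\omega^{e(\delta)}$, by splitting off the last term of its Cantor normal form, written without coefficients. Put $I_\delta:=[\delta^-,\delta)$. The intervals $I_\delta$ of the top levels partition $\alpha$. If $e(\delta)>0$ and $d\in I_\delta$, then
\[
d+1=\delta^-+\omega^{e_1}+\dots+\omega^{e_r}\quad\text{with }e(\delta)>e_1\geq\dots\geq e_r.
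\]
Let $L(\delta,d)$ consist of the levels $\delta^-+\omega^{e_1}+\dots+\omega^{e_h}$ for $1\leq h\leq r$. Their intervals partition $[\delta^-,d]$, and their exponents are smaller than $e(\delta)$.

We process the blocks in order and maintain a finite set of \emph{active} levels, initially the top levels. At the $i$-th block we do the following.
\begin{itemize}
\item Among the active levels $\delta$ with $d_i\in I_\delta$, choose the one with least $e(\delta)$, and charge the $\delta$-cell of $\xi_i$.
\item If $e(\delta)>0$, put $d^*:=\max(\xi_i\cap[0,\delta))$ and activate all levels in $L(\delta,d^*)$.
\end{itemize}
Here $d^*$ exists and lies in $I_\delta$, because $d_i\in\xi_i\cap I_\delta$.

We claim that no cell is charged twice. Suppose that the same $\delta$-cell is charged at blocks $i<i'$. If $e(\delta)=0$, then $d_i=d_{i'}=\delta^-$ and the two blocks have the same splitting node, contradicting Lemma \ref{lem:Delta}. Suppose $e(\delta)>0$, and let $d^*$ be as defined at block $i$. Since $\xi_{i'}<\xi_i$ and both lie in the same $\delta$-cell, every element of $\xi_{i'}$ below $\delta$ is at most $d^*$. So $d_{i'}\in[\delta^-,d^*]$. Then $d_{i'}\in I_{\delta'}$ for some $\delta'\in L(\delta,d^*)$, which is active and has $e(\delta')<e(\delta)$. This contradicts the choice of $\delta$ at block $i'$.

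Put $C:=\lceil2W/\eta\rceil$. Let $h_\delta$ be the number of charged $\delta$-cells, and let $h$ be the sum of the $h_\delta$ over the top levels. For a passing descent, \eqref{eq:weight} gives $h\leq Cj$ and $h_\delta\leq W/w(\delta)$. Define
\[
\rho(\xi_0,\dots,\xi_k):=\omega^\gamma\cdot(Cj-h)\ \oplus\bigoplus_{\delta\text{ active, not top}}\omega^{e(\delta)}\cdot\bigl(\lfloor W/w(\delta)\rfloor-h_\delta\bigr),
\]
and let $\rho$ be $0$ if one of the differences is negative. Along a passing descent, each block removes one summand $\omega^{e(\delta)}$ and adds finitely many summands with smaller exponents. So $\rho$ is a $W$-counter, and its largest value is $\omega^\gamma\cdot Cj=\alpha\cdot C$.
\end{proof}

\subsection{Stepping up}

One further argument of the test gains one exponential, and multiplies the bound on the counter only by a constant.

\begin{lemma}\label{lem:step}
Let $A$ be an $m$-test on $Y$ with rational error $0<\eta<1/2$, where $m\geq1$. There is an $(m+1)$-test $A^+$ on $2^Y$ with error $2\eta$ and the following property. If $A$ has a $W$-counter bounded by $\beta\geq1$, then $A^+$ has a $W$-counter bounded by $\beta\cdot(4R+1)$, where $R:=2\lceil W/\eta\rceil+2m+2$.
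\end{lemma}

\begin{proof}
Enlarge the probability space by independent events $G_v$ of probability $1-\eta$, one for each splitting node $v$. For $\zeta_0>\dots>\zeta_m$ in $2^Y$, put $z_h:=\Delta(\zeta_{h-1},\zeta_h)$ and
\[
A^+(\{\zeta_0,\dots,\zeta_m\}):=G_{\spl(\zeta_0,\zeta_1)}\cap A(\{z_1,\dots,z_m\}),
\]
where the second factor is omitted if the $z_h$ are not pairwise distinct. The error is at most $2\eta$.

Let $\xi=(\xi_0,\dots,\xi_k)$ be a descent that passes $A^+$, with blocks $K_i:=[\xi_{i+1},\xi_i]$ and with $d_0,\dots,d_{k-1}$ as in Lemma \ref{lem:Delta}. A \emph{run} is a maximal strictly monotone segment $d_a,\dots,d_b$ with $a<b$. Consecutive runs share an endpoint.

\medskip\noindent\underline{Claim 1:} There are at most $R$ runs.

Let $i$ be a peak, that is, $d_{i-1}<d_i>d_{i+1}$. Every $\zeta\in K_{i-1}$ agrees with $\xi_i$ at and above $d_i$, and every $\zeta'\in K_{i+1}$ agrees with $\xi_{i+1}$ there. So $\spl(\zeta,\zeta')=\spl(\xi_i,\xi_{i+1})$. If $i+m<k$, then the blocks $K_{i-1},K_{i+1},\dots,K_{i+m}$ show that $A^+[\xi]\subseteq G_{\spl(\xi_i,\xi_{i+1})}$. These nodes are distinct, so by \eqref{eq:weight} there are at most $W/\eta$ such peaks. There are at most $m$ other peaks. A sequence with $p$ peaks has at most $2p+2$ runs, which proves the claim.

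\medskip\noindent\underline{Claim 2:} Let $d_a,\dots,d_b$ be a run and put $r:=\lfloor(b-a)/2\rfloor$. The points $d_a,d_{a+2},\dots,d_{a+2r}$, listed in decreasing order, form a descent $y$ that passes $A$.

We show that $A^+[\xi]\subseteq A[y]$. If $\zeta\in K_i$ and $\zeta'\in K_{i'}$ with $i'\geq i+2$, then Lemma \ref{lem:Delta} gives
\begin{equation}\label{eq:Delta}
\max\{d_{i+1},\dots,d_{i'-1}\}\leq\Delta(\zeta,\zeta')\leq\max\{d_i,\dots,d_{i'}\}.
\end{equation}
Suppose the run is decreasing. Any $m$ blocks of $y$ have the form $[d_{i_h+2},d_{i_h}]$ with $i_1<\dots<i_m$ in $\{a,a+2,\dots,a+2r-2\}$. Apply the definition of $A^+[\xi]$ to the blocks $K_{i_1},\dots,K_{i_m},K_{a+2r}$. For any points $\zeta_0,\dots,\zeta_m$ chosen from them, \eqref{eq:Delta} gives $z_h\in[d_{i_h+1},d_{i_h}]$. So the $z_h$ are distinct, and they lie one in each of the given blocks of $y$.

Suppose the run is increasing. Any $m$ blocks of $y$ have the form $[d_{i_h-2},d_{i_h}]$ with $i_1<\dots<i_m$ in $\{a+2,a+4,\dots,a+2r\}$. We now use $K_a,K_{i_1},\dots,K_{i_m}$, and \eqref{eq:Delta} gives $z_h\in[d_{i_h-1},d_{i_h}]$, with the same conclusion. In both cases $A^+(\{\zeta_0,\dots,\zeta_m\})\subseteq A(\{z_1,\dots,z_m\})$, which proves the claim.

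\medskip
Let $\rho$ be a $W$-counter for $A$ bounded by $\beta$, and put $\Gamma:=2\cdot\beta+2$. Note that $\Gamma\leq\beta\cdot4$. For $k\geq2$, let $q$ be the number of runs and let $d_a,\dots,d_b$ be the last run, so that $b=k-1$. Write $b-a=2r+\iota$ with $\iota\in\{0,1\}$, and define
\[
\ell:=\begin{cases}
2\cdot\rho(d_a,d_{a+2},\dots,d_{a+2r})+(1-\iota)&\text{if the run is decreasing},\\
2\beta+1-(b-a)&\text{if it is increasing and $\beta$ is finite},\\
|\xi_a|-(b-a)&\text{if it is increasing and $\beta$ is infinite}.
\end{cases}
\]
In the second case $\ell\geq0$, since Claim 2 gives $r\leq\beta$. In the third case $\ell\geq0$, since each $d_i$ of the run equals $\Delta(\xi_a,\xi_{i+1})$ and so belongs to the finite set $\xi_a$. In all cases $\ell<\Gamma$, and $\ell$ strictly decreases when the run is extended; in the first case this uses Claim 2.

Put $\rho^+(\xi):=\Gamma\cdot(R-q)+\ell$ for $k\geq2$, and $\rho^+(\xi):=\Gamma\cdot R+(1-k)$ for $k\leq1$. For an arbitrary descent we use the same definition, with value $0$ if one of the differences is negative. By Claim 1, $\rho^+$ is a $W$-counter for $A^+$. It is bounded by $\Gamma\cdot R+1\leq\beta\cdot(4R+1)$.
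\end{proof}

\subsection{From tests to arrays}

The following result contains Theorem \ref{thm:main}(2), by choosing $W$ with $2^{-W}\leq\lambda'$. It is stronger in that a single class works for all $\lambda'$.

\begin{theorem}\label{thm:lower}
Let $m\geq1$, let $0<\lambda<1$, and let $\alpha\geq1$ be countable. There is a class $\CC$ of $m$-arrays over one probability space such that $\un_\lambda(\CC)\geq2_m(\alpha)$ and
\[
\pw_{2^{-W}}(\CC)\leq\alpha\cdot C_W\quad\text{for all }W\geq1,
\]
where $C_W\in\NN$ depends only on $m$, $\lambda$ and $W$. If $\alpha<\varepsilon_0$, the pointwise counters are primitive recursive, uniformly in $W$.
\end{theorem}

\begin{proof}
Choose $\alpha'=\omega^\gamma\cdot j$ with $\alpha<\alpha'\leq\alpha\cdot2$, and a rational $0<\eta\leq2^{1-m}(1-\lambda)$. By Lemma \ref{lem:base} and $m-1$ applications of Lemma \ref{lem:step}, there is an $m$-test $A$ on $Z:=2_m(\alpha')$ with error at most $1-\lambda$. For every $W$, it has a $W$-counter $\rho$ bounded by some $\beta=\alpha'\cdot C'_W$, where $C'_W$ does not depend on $\alpha$.

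Put $z^*:=2_m(\alpha)\in Z$. Let $D_0\subseteq D_1\subseteq\dots$ be finite sets with union $Z$ and $z^*\in D_0$. Call a nonincreasing sequence $z=(z_t)_{t\in\NN}$ \emph{admissible} if $z_0=z^*$ and $z_t\in D_t$ for all $t$. For $n_1<\dots<n_m$ define
\[
E_z(n_1,\dots,n_m):=\begin{cases}A(\{z_{n_1},\dots,z_{n_m}\})&\text{if }z_{n_l}>z_{n_l+1}\text{ for all }l,\\ \emptyset&\text{otherwise},\end{cases}
\]
and put
\[
B_z([a_1;b_1],\dots,[a_m;b_m]):=\bigcup\{E_z(n_1,\dots,n_m)\mid a_l\leq n_l<b_l\text{ for all }l\}.
\]
Let $\CC$ consist of the arrays $B_z$ for admissible $z$.

We first bound the uniform index. Given a descent $z^*=y_0>\dots>y_k$, put $t_0:=0$, and let $t_{i+1}$ be the least $t>t_i$ with $y_{i+1}\in D_t$. Let $z_t:=y_i$ for $t_i\leq t<t_{i+1}$, and $z_t:=y_k$ for $t\geq t_k$. This sequence is admissible and drops at each $t_{i+1}-1$. So for all $i_1<\dots<i_m<k$,
\begin{equation}\label{eq:witness}
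\PP\bigl(E_z(t_{i_1+1}-1,\dots,t_{i_m+1}-1)\bigr)\geq\lambda.
\end{equation}
Hence $(t_0,\dots,t_k)$ is uniformly $\lambda$-bad for $B_z$. Extending the descent extends this chain. By transfinite induction on $y_k$, every uniform $\lambda$-counter $\sigma$ therefore satisfies $\sigma(t_0,\dots,t_k)\geq y_k$. In particular $\sigma((0))\geq z^*$.

We now construct a pointwise counter. For a chain $s=(t_0,\dots,t_k)$ with $k<m$, put $\rho^*(s):=\beta+(m-k)$. For $k\geq m$, consider the finitely many descents $y$ with $y_i\in D_{t_i}$ for $i\leq k$ along whose initial segments $\rho$ strictly decreases. Let $\rho^*(s)$ be the largest value of $\rho$ on them, or $0$ if there are none. If there is such a descent, then $\rho^*(s)<\rho^*(s^-)$: this is clear for $k=m$, and for $k>m$ it follows by truncating a maximizing descent.

Suppose that $k\geq m$ and $\PP(B_z[s])\geq2^{-W}$. Then $z$ drops within every block of $s$, so $y:=(z_{t_0},\dots,z_{t_k})$ is a descent. By definition $B_z[s]\subseteq A[y]$. So $y$ passes, and it is one of the descents just considered. Thus $\rho^*$ is a pointwise $2^{-W}$-counter, bounded by $\beta+m\leq\alpha\cdot(2C'_W+m)$.

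If $\alpha<\varepsilon_0$, take $\#$ in Lemma \ref{lem:base} to be the standard coding, and list the sets $D_t$ primitive recursively. All counters above are then given by explicit primitive recursive procedures.
\end{proof}

\section{Consequences for G\"odel's $T$ and the logical metatheorems}\label{sec:logic}

We now translate the ordinal bounds into statements about definability and provability.

\begin{theorem}\label{thm:T}
Let $m,n\geq1$ and $0<\lambda'<\lambda<1$.
\begin{enumerate}
\item If a class of $m$-arrays has a pointwise $\lambda'$-rate in $T_n$, then it has a uniform $\lambda$-rate in $T_{n+m}$.
\item There are a class $\CC$ of $m$-arrays and a functional $\Phi$ in $T_n$ such that $\Phi(W,\cdot)$ is a pointwise $2^{-W}$-rate for $\CC$ for every $W\geq1$, while $\CC$ has no uniform $\lambda$-rate in $T_{n+m-1}$.
\item No closed term of $T$ transforms every such family of pointwise rates, for a class of $m$-arrays, into a uniform $\lambda$-rate for that class.
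\end{enumerate}
\end{theorem}

\begin{proof}
For (1), Lemma \ref{lem:rates} gives a primitive recursive pointwise counter bounded by an ordinal below $\omega_{n+1}$. Proposition \ref{pro:upper} turns it into a primitive recursive uniform counter bounded by an ordinal below $2_m(\omega_{n+1})=\omega_{n+m+1}$. Now apply Lemma \ref{lem:rates} again.

For (2), use Theorem \ref{thm:lower} with $\alpha:=\omega\cdot\omega_n$. The pointwise counters are uniformly primitive recursive and bounded by $\alpha\cdot\omega<\omega_{n+1}$. So the rates constructed from them in Lemma \ref{lem:rates} are given by a single functional in $T_n$. The uniform index is at least $2_m(\alpha)=\omega_{n+m}$, which by the same lemma excludes a uniform rate in $T_{n+m-1}$.

For (3), such a term would lie in some $T_n$. Applied to the functional $\Phi$ from (2), it would give a uniform rate in $T_n\subseteq T_{n+m-1}$.
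\end{proof}

The question of \cite{ADR} concerns a numerical form of the conversion. Given $M:\NN^\NN\to\NN$ and $\lambda>\lambda'>0$, let $M'(\lambda,\lambda')$ be the least number with the following property: whenever events $A_t$ in a probability space satisfy
\begin{equation}\label{eq:ADR}
\PP\Bigl(\bigcap_{l\leq M(F)}\ \bigcup_{l\leq t\leq F(l)}A_t\Bigr)<\lambda'\quad\text{for all }F:\NN\to\NN,
\end{equation}
there is a $t\leq M'(\lambda,\lambda')$ with $\PP(A_t)<\lambda$. By \cite[Theorems 2.2 and 2.4]{ADR}, this number exists, and it is bounded by a function in $T_{n+1}$ if $M$ is in $T_n$. This is optimal.

\begin{theorem}\label{thm:ADR}
For every $n\geq1$ there is a functional $M$ in $T_n$ such that
\[
M'(2^{-u},2^{-u-1})\geq H_{\omega_{n+1}}(2^{u-1}-1)\quad\text{for all }u\geq1.
\]
In particular, $M'$ is not bounded by any function in $T_n$.
\end{theorem}

\begin{proof}
Use the class from Theorem \ref{thm:lower} with $m=1$, $\lambda=1/2$ and $\alpha=\omega\cdot\omega_n$, so that $z^*=\omega_{n+1}$. For $c\in\NN$ define $z^c_t:=z^*$ for $t\leq c$, and $z^c_{t+1}:=z^c_t[t]$ for $t\geq c$, where $0[t]:=0$. We choose the sets $D_t$ to contain $z^c_t$ for all $c\leq t$, which keeps them primitive recursive. Then every $z^c$ is admissible. It strictly decreases from time $c$ until it reaches $0$ at time $N_c:=H_{\omega_{n+1}}(c)$.

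Let $\Phi$ be a pointwise $1/4$-rate in $T_n$ for this class, and put $M(F):=\max\{\Phi(F),F(0)+1\}$. Given $u$, let $c:=2^{u-1}-1$. Take the disjoint union of $c+1$ equally weighted copies $\Omega_0,\dots,\Omega_c$ of the underlying space. Put $A_t:=\Omega_t$ for $t<c$, and let $A_t$ be the copy of $E_{z^c}(t)$ in $\Omega_c$ for $t\geq c$. Then $\PP(A_t)\geq2^{-u}$ for all $t<N_c$.

It remains to check \eqref{eq:ADR}. The ranges of $t$ for $l=0$ and for $l=F(0)+1$ are disjoint, so the intersection misses every $\Omega_t$ with $t<c$. Within $\Omega_c$ it is contained in $\bigcap_{l\leq\Phi(F)}B_{z^c}([l;\tilde F(l)])$. So its probability is less than $2^{-(u-1)}/4=2^{-u-1}$. Hence $M'(2^{-u},2^{-u-1})\geq N_c$. The last claim follows from Fact \ref{fact}.
\end{proof}

Let $\mathcal{T}$ be the system $\mathcal{F}^\omega[\PP]$ of \cite{NOP} without dependent choice, but with the uniform boundedness principles $\exists\text{-}\mathsf{UB}^{\Omega,\omega}$ and $\exists\text{-}\mathsf{UB}^{S,\omega}$. We use the following part of \cite[Theorem 2.9]{NOP}. If $\mathcal{T}$ proves $\forall x\exists i^0\varphi_\exists(x,i)$, where $\varphi_\exists$ is existential and all types are admissible, then a closed term of $T$ bounds $i$ in terms of majorants of $x$, over every probability content space.

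With dependent choice, $\mathcal{F}^\omega[\PP]$ proves the following statement, which is the basis of its treatment of Egorov's theorem \cite[Lemma 5.9]{NOP}:
\begin{equation}\label{eq:NOP}
\forall A^{S(0)},M^2,u^0,v^0>u\ \exists i^0\Bigl(\forall F^1\Bigl(\PP\Bigl(\bigcap_{l=0}^{M(F)}\bigcup_{t=l}^{F(l)}A_t\Bigr)\leq2^{-v}\Bigr)\to\PP(A_i)<2^{-u}\Bigr).
\end{equation}

\begin{corollary}\label{cor:DC}
The system $\mathcal{T}$ does not prove \eqref{eq:NOP}.
\end{corollary}

\begin{proof}
The matrix of \eqref{eq:NOP} is equivalent to an existential formula, its types are admissible, and $A$ is majorized by the constant function $1$. A proof in $\mathcal{T}$ would therefore give a closed term $\Psi$ such that $\Psi(M^*,u,v)$ bounds $i$ whenever $M^*$ majorizes $M$. Choose $n$ with $\Psi$ in $T_n$, and take $M$ from Theorem \ref{thm:ADR}. Howard's construction \cite{How73} does not raise the level of recursors, so $M$ has a majorant $M^*$ in $T_n$. Then $u\mapsto\Psi(M^*,u,u+1)$ is a function in $T_n$ that bounds $M'(2^{-u},2^{-u-1})$, a contradiction.
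\end{proof}

\section{Examples from mathematical practice}\label{sec:ex}

The arrays of Theorem \ref{thm:lower} are of the kind that occurs in ordinary limit theorems. We describe three instances.

\subsection{Almost sure convergence}

For a process $(X_t)$ and a fixed $\varepsilon>0$, take the $1$-array from the introduction. Following \cite{NPo}, a number $k$ is a \emph{learnable pointwise rate} at $\lambda$ if
\[
\PP\bigl(\forall i\leq k\ B([a_i;b_i])\bigr)<\lambda\quad\text{whenever }a_0<b_0\leq a_1<b_1\leq\dots.
\]
It is a \emph{learnable uniform rate} at $\lambda$ if, for every such sequence, $\PP(B([a_i;b_i]))<\lambda$ for some $i\leq k$. Enlarging the intervals to the blocks of a chain shows that these conditions say $\pw_\lambda\leq k$ and $\un_\lambda\leq k$.

\begin{corollary}\label{cor:learn}
\leavevmode
\begin{enumerate}
\item If $k$ is a learnable pointwise rate at $\lambda'$ and $\lambda'<\lambda<1$, then $2\lceil2/(\lambda-\lambda')\rceil^k$ is a learnable uniform rate at $\lambda$.
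\item Let $\varepsilon<1$ and $k\geq1$. There is a class of $\{0,1\}$-valued processes for which $4W(k+1)+1$ is a learnable pointwise rate at $2^{-W}$ for all $W\geq1$, while every common learnable uniform rate at $1/2$ is at least $2^k$.
\end{enumerate}
\end{corollary}

\begin{proof}
Item (1) follows from Lemma \ref{lem:sun}. For (2), use the construction of Theorem \ref{thm:lower} with $m=1$, $\alpha=k$, $\alpha'=k+1$ and $\eta=1/2$. Lemma \ref{lem:base} gives $\beta=4W(k+1)$. Let $X_t$ be the parity of the number of $i<t$ for which $E_z(i)$ occurs. The array of this process is exactly $B_z$.
\end{proof}

The same processes, for infinite $\alpha$, show that Theorem \ref{thm:T} with $m=1$ applies to almost sure convergence itself.

\subsection{Dominated convergence}

Consider the functions $f_t:=\mathbf{1}_{E_z(t)}$, again with $m=1$. A pointwise rate for $B_z$ is a pointwise rate of metastability for $f_t\to0$. By \eqref{eq:witness}, every block of the chains used in the proof of Theorem \ref{thm:lower} contains a $t$ with $\int f_t\,d\PP\geq\lambda$. So the lower bound $2^\alpha$ also applies to the metastability of the real sequences $\int f_t\,d\PP\to0$, viewed as $1$-arrays over a one-point space. The proof of Theorem \ref{thm:T}(3) then shows that no term of $T$ realizes the metastable dominated convergence theorem with exceptional sets of positive probability, as formulated in \cite[Theorem 1.7]{KNW} following \cite{ADR}.

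\subsection{Iterated limits}

For a doubly indexed process, the assertion $\lim_n\limsup_k|X_{n,k}|=0$ says that for every $\varepsilon>0$,
\[
\exists a\,\forall n\geq a\,\exists c\,\forall k\geq c\ (|X_{n,k}|\leq\varepsilon).
\]
The associated $2$-array consists of the events
\[
B([a;b],[c;d]):=\{\exists n\in[a,b)\ \exists k\in[c,d)\ (|X_{n,k}|>\varepsilon)\}.
\]
For $\varepsilon<1$, the arrays $B_z$ with $m=2$ have this form: take $X_{n,k}:=\mathbf{1}_{E_z(n,k)}$ for $n<k$, and $X_{n,k}:=0$ otherwise. By Theorem \ref{thm:main}, passing from pointwise to uniform rates for such a double limit costs exactly two exponentials, and by Theorem \ref{thm:T} it costs exactly two levels of G\"odel's $T$. In the same way, an $m$-fold iterated limit costs exactly $m$.

\end{document}
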